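\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}

\title{Majority Dynamics: The Power of One, One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color $n+\Delta$ vertices of $\mb{G}(2n+\Delta,p)$ red and the other $n$ blue, and on each day let every vertex adopt the majority color among its neighbors. Sah and Sawhney proved that, for dense graphs and small $\Delta$, the color leading after one day takes every vertex by day three, and that this color is red with probability
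\[\Phi\bigg(\frac{p\Delta\sqrt{2}}{\sqrt{\pi p(1-p)}}\bigg),\]
both up to polynomially small errors. We give a short proof of their theorem, which also covers polynomial ranges of $p$ and $\Delta$.

The proof uses no graph enumeration and never conditions on a degree sequence. All three days are handled by deleting or resampling the edges at a single vertex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Majority dynamics is a basic model for the spread of two competing opinions through a network: each day, every individual polls her neighbors and sides with the larger camp. See \cite{MT17} for a survey. We encode the process so that ties need no separate treatment.

\begin{definition}\label{def:dynamics}
Let $G$ be a graph with vertex set $V$ and adjacency matrix $A$, and let $s_0\colon V\to\{\pm1\}$ be a coloring, where $+1$ is red and $-1$ is blue. For $t\ge0$ define the \emph{margin} of $v$, its next color, and the \emph{lead} by
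\[h_t(v)=\sum_{u\ne v}A_{uv}s_t(u)+\frac{s_t(v)}{2},\qquad s_{t+1}(v)=\sgn h_t(v),\qquad L_t=\sum_{v\in V}s_t(v).\]
Margins lie in $\mb{Z}+1/2$, and a vertex with evenly divided neighbors keeps its color. A color \emph{wins by day $t$} if $s_t$ gives it to every vertex.
\end{definition}

The study of this process on the binomial random graph began with Benjamini, Chan, O'Donnell, Tamuz, and Tan \cite{BCOTT16}. Tran and Vu \cite{TV23} found that at density $1/2$ a constant initial lead already gives an advantage bounded away from zero, and conjectured that a lead of one is enough. Berkowitz and Devlin \cite{BD22} proved a central limit theorem for $L_1$ by the method of moments, and deduced that a lead of three is enough. Sah and Sawhney \cite{SS21} then proved the conjecture and found the limiting probability of winning.

To our knowledge, the argument in \cite{SS21} is the only previous proof of that result. It reveals degrees in rounds, and studies the resulting degree-constrained graphs through the enumeration formulas of McKay and Wormald \cite{MW90} and of Canfield, Greenhill, and McKay \cite{CGM08}. A parallel line of work \cite{FKM20,CKLT23,KT25,Jaf25} concerns larger leads in sparser graphs. There the recent theorem of Goel and Sah \cite{GS26} again relies on enumeration.

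We give an elementary proof of the theorem of Sah and Sawhney in the following form. Throughout, $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{thm:main}
For integers $n\ge1$ and $\Delta\ge0$ and for $0<p<1$, put
\[N=2n+\Delta,\qquad\Lambda=\frac{(1+\Delta)\log N}{p(1-p)},\qquad\theta=\frac{p\Delta\sqrt2}{\sqrt{\pi p(1-p)}}.\]
Run majority dynamics on $G\sim\mb{G}(N,p)$ from a fixed coloring with $n+\Delta$ red vertices. With probability at least $1-\Lambda^CN^{-1/24}$, one color is strictly ahead on day one and wins by day three. Moreover,
\[\big|\mb{P}[\text{red wins by day three}]-\Phi(\theta)\big|\le\Lambda^CN^{-1/24}.\]
Here $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~1.3]{SS21} are $\Delta\le(\log n)^{1/4}$ and $\min(p,1-p)\ge(\log n)^{-1/16}$. They give $\Lambda=O((\log n)^2)$, so we recover that theorem in full, with error $O(n^{-1/25})$. The error remains $O(n^{-1/25})$ for $\Delta\le n^\delta$ and $\min(p,1-p)\ge n^{-\delta}$, where $\delta>0$ is a small absolute constant. We have not optimized the exponents.
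\end{remark}

\subsection{Strategy}\label{sub:strategy}
Fix a vertex $v$ and expose $G-v$. On day one, $v$ can affect only a set $P_v$ of about $\sqrt N$ nearly tied vertices. The edges from $v$ to $P_v$ are still independent, so the effect of $v$ on the lead $L_1$, or on the margin $h_1(w)$ of another vertex, fluctuates by only about $N^{1/4}$. This is far below the scale $\sqrt N$ of these quantities.

On day one, the set $P_v$ is nearly balanced between the initial colors, and this makes the color of $v$ almost uncorrelated with its effect on the others. Stein's method then shows that $L_1$ is nearly Gaussian. For the later days, we observe that resampling the edges at $v$ changes few day-two colors. We use this twice. It reduces the calculation of $L_2$ to a calculation at one vertex, which shows that $L_2$ is nearly of order $N$ and has the sign of $L_1$. It also shows that every neighborhood is a fair sample of the day-two coloring, which gives unanimity on day three. The outside tools are Hoeffding's inequality, the Berry--Esseen theorem, and Stein's lemma.

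Several ideas are borrowed. The three-day outline and the formula for $L_2$ are from \cite{SS21}, where it is also noted that a central limit theorem suffices on day one. Cancellation between red and blue vertices is central to \cite{BD22}. Second moments on day two appear in \cite{FKM20}, and nearly tied vertices are used in \cite{CKLT23,KT25} to follow a perturbation of the initial coloring. Removing one vertex and accounting for the reaction of the others is the cavity method of statistical physics \cite{MPV87}; for Stein's method in that setting see Chatterjee \cite{Cha10}. Our comparison of a sum of spins with the sum of their conditional means is in the spirit of \cite{Cha07}.

\subsection{Notation}
We write $X\lesssim Y$ or $X=\tO(Y)$ if $|X|\le\Lambda^CY$ for some absolute constant $C$. Since $\Lambda>2$, this absorbs constants, as well as fixed powers of $\Delta$, $\log N$, $1/p$, and $1/(1-p)$. Theorem~\ref{thm:main} is trivial unless $\Lambda\le N^{1/24}$, so we assume this; in particular $N\ge2^{24}$ and $\Delta\le N^{1/24}$. We set
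\[q=1-p,\qquad\rho=(2\pi pqN)^{-1/2},\qquad\Psi=2\Phi-1.\]
The function $\Psi$ is $1$-Lipschitz, and $\Psi(x)=\Psi'(0)x+O(x^2)$ on all of $\mb{R}$.

\section{The first day}\label{sec:one}
In this section we prove a quantitative central limit theorem for the lead.

\begin{theorem}\label{thm:day-one}
Uniformly in $x\in\mb{R}$, we have $\mb{P}[L_1\le x\sqrt N]=\Phi(x-\theta)+\tO(N^{-1/8})$.
\end{theorem}

\subsection{Standard estimates}\label{sub:standard}
A \emph{signed sum of length $m$} is a random variable $b+\sum_{i=1}^m\epsilon_i\xi_i$, where $b\in\mb{R}$ and $\epsilon_i\in\{\pm1\}$ are fixed and the $\xi_i$ are independent Bernoulli variables of mean $p$. The following facts are classical; Appendix~\ref{app:signed} has the short proof.

\begin{lemma}\label{lem:signed}
Let $X$ be a signed sum of length $m\in[N/3,N]$, with constant term $b$ and mean $\mu$.
\begin{enumerate}
\item[(a)] For $r\ge1$ we have $\mb{P}[|X|\le r]\lesssim rN^{-1/2}$.
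\item[(b)] We have $\E\sgn X=\Psi(\mu/\sqrt{pqm})+\tO(N^{-1/2})$, however the sign is chosen when $X=0$.
\item[(c)] If $k\in b+\mb{Z}$, and both $N-m$ and $|k-\mu|$ are at most $\Delta+5$, then $\mb{P}[X=k]=\rho+\tO(N^{-1})$.
\end{enumerate}
\end{lemma}

We use Stein's lemma in the following form.

\begin{lemma}[{\cite[Theorem~3.1 and Proposition~1.2]{Ros11}}]\label{lem:stein}
Let $W$ be an integrable random variable. Suppose that $|\E[f'(W)-Wf(W)]|\le\delta$ for every bounded differentiable $f$ such that $|f'|\le1$ and $f'$ is $2$-Lipschitz. Then $|\mb{P}[W\le x]-\Phi(x)|\le\sqrt\delta$ for all $x$.
\end{lemma}

The mean of $L_1$ is found by pairing red vertices with blue ones.

\begin{lemma}\label{lem:mean}
We have $\E s_1(v)\lesssim N^{-1/2}$ for every $v$, and $\E L_1=\theta\sqrt N+\tO(1)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:signed}(b), as $\E h_0(v)\lesssim1$. For the second, let $H=\Bin(n-1,p)-\Bin(n,p)+1/2$ and $J=\Bin(\Delta,p)$, with the three binomials independent. Then $h_0(v)$ has the law of $J+H$ for red $v$, and of $J-H$ for blue $v$. The interval $(-J,J)$ contains $2J$ points of $\mb{Z}+1/2$, so Lemma~\ref{lem:signed}(c) gives
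\[\E[\sgn(J+H)+\sgn(J-H)]=2\mb{P}[|H|<J]=4p\Delta\rho+\tO(N^{-1}).\]
Summing over $n$ red--blue pairs and $\Delta$ leftover vertices yields $\E L_1=2Np\Delta\rho+\tO(1)$. Finally, $2Np\Delta\rho=\theta\sqrt N$.
\end{proof}

\subsection{Deleting a vertex}\label{sub:deleting}
Fix $v$. For $u\ne v$, let $g_v(u)=h_0(u)-A_{uv}s_0(v)$ be the initial margin of $u$ in $G-v$, and define
\[y_v(u)=\sgn\big(g_v(u)+s_0(v)\big),\qquad P_v=\{u\ne v:g_v(u)=-s_0(v)/2\}.\]
Both are determined by $G-v$. The sign $y_v(u)$ is the day-one color of $u$ if the edge $uv$ is present, and $P_v$ consists of those $u$ whose day-one color depends on this edge. That is,
\begin{equation}\label{eq:color}
s_1(u)=y_v(u)-2s_0(v)(1-A_{uv})\one[u\in P_v].
\end{equation}
Put
\[Y_v=\sum_{u\ne v}y_v(u),\qquad Q_v=\sum_{u\in P_v}s_0(u),\qquad D_v=\sum_{u\in P_v}(A_{uv}-p).\]
Summing \eqref{eq:color} over $u\ne v$ gives
\begin{equation}\label{eq:lead}
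L_1=\big(Y_v-2qs_0(v)|P_v|\big)+2s_0(v)D_v+s_1(v),
\end{equation}
where the term in parentheses is determined by $G-v$.

\begin{lemma}\label{lem:pivotal}
Each of $\E(|P_v|-N\rho)^2$, $\E Q_v^2$, and $\E D_v^2$ is $\tO(N^{1/2})$. In particular, $\E|P_v|^2\lesssim N$.
\end{lemma}
\begin{proof}
Let $I_u=\one[u\in P_v]-\rho$. For distinct $u,w\ne v$, condition on $A_{uw}$. Then $g_v(u)$ and $g_v(w)$ are independent signed sums of length $N-3$, and by Lemma~\ref{lem:signed}(c) both $I_u$ and $I_w$ have conditional mean $\tO(N^{-1})$. Hence $\E I_uI_w\lesssim N^{-2}$ and $\E I_u^2\lesssim N^{-1/2}$. For any fixed signs $c_u$ it follows that
\[\E\Big(\sum_{u\ne v}c_uI_u\Big)^2\lesssim N^{1/2}.\]
For $c_u=1$ the sum is $|P_v|-N\rho+\tO(1)$, and for $c_u=s_0(u)$ it is $Q_v+\tO(1)$. Finally, conditioning on $G-v$ gives $\E D_v^2=pq\E|P_v|\lesssim N^{1/2}$.
\end{proof}

We next show that $D_v$ says little about the day-one color of $v$. The reason is that $D_v$ counts red and blue neighbors alike, whereas the margin of $v$ counts them with opposite signs.

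\begin{lemma}\label{lem:decorrelation}
We have $\E\big|D_v\,\E[s_1(v)\mid G-v,D_v]\big|\lesssim N^{-1/4}$.
\end{lemma}
\begin{proof}
Fix $G-v$, let $k=|P_v|$, and write $\E_v$ for expectation over the edges at $v$. We claim that
\begin{equation}\label{eq:decorrelation}
\E_v\big|D_v\,\E_v[s_1(v)\mid D_v]\big|\lesssim\frac{|Q_v|+k^{1/2}}{N^{1/2}}+\frac{k^{3/2}}{N}.
\end{equation}
This suffices, since the right side has mean $\tO(N^{-1/4})$ by Lemma~\ref{lem:pivotal} and Jensen's inequality. The left side is at most $\E_v|D_v|\le k^{1/2}$, which settles the cases $k=0$ and $k>N/2$.

Otherwise, let $Z=\sum_{u\in P_v}(A_{uv}-p)s_0(u)$. Given the edges from $v$ to $P_v$, the margin $h_0(v)$ is a signed sum of length $N-1-k\ge N/3$ and mean $Z+\E h_0(v)=Z+\tO(1)$. By Lemma~\ref{lem:signed}(b) and the expansion of $\Psi$,
\[\E_v[s_1(v)\mid(A_{uv})_{u\in P_v}]=aZ+\tO(N^{-1/2}+Z^2/N),\]
where $a=\Psi'(0)/\sqrt{pq(N-1-k)}\lesssim N^{-1/2}$. Given $D_v$, the $k$ variables $A_{uv}-p$ with $u\in P_v$ are exchangeable, so each has conditional mean $D_v/k$. Thus $\E_v[Z\mid D_v]=D_vQ_v/k$, and the left side of \eqref{eq:decorrelation} is
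\[\lesssim\frac{|Q_v|\,\E_vD_v^2}{kN^{1/2}}+\frac{\E_v|D_v|}{N^{1/2}}+\frac{\E_v[|D_v|Z^2]}{N}.\]
Now \eqref{eq:decorrelation} follows from $\E_vD_v^2\le k$, $\E_vZ^4\le3k^2$, and Cauchy--Schwarz.
\end{proof}

\subsection{Applying Stein's lemma}\label{sub:stein}
\begin{proof}[Proof of Theorem~\ref{thm:day-one}]
Let $X_v=s_1(v)-\E s_1(v)$ and $W=N^{-1/2}\sum_vX_v=(L_1-\E L_1)/\sqrt N$. Take $f$ as in Lemma~\ref{lem:stein}. Fix $v$, and remove the last two terms of \eqref{eq:lead} in turn:
\[W_1=W-\frac{s_1(v)}{\sqrt N},\qquad W_0=W_1-\frac{2s_0(v)D_v}{\sqrt N}.\]
The variable $W_0$ is determined by $G-v$, while $X_v$ has mean zero and is independent of $G-v$. Hence $\E[X_vf(W_0)]=0$, and
\[\E[X_vf(W)]=\E[X_v(f(W)-f(W_1))]+\E[X_v(f(W_1)-f(W_0))].\]

We have $f(W)-f(W_1)=N^{-1/2}s_1(v)f'(W)+O(N^{-1})$, and $X_vs_1(v)=1+\tO(N^{-1/2})$ by Lemma~\ref{lem:mean}. So the first term on the right is $N^{-1/2}\E f'(W)+\tO(N^{-1})$.

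The difference $f(W_1)-f(W_0)$ is a function of $(G-v,D_v)$ of absolute value at most $2N^{-1/2}|D_v|$. By Lemmas~\ref{lem:mean}, \ref{lem:pivotal}, and~\ref{lem:decorrelation}, the second term therefore has absolute value at most
\[2N^{-1/2}\Big(\E\big|D_v\,\E[s_1(v)\mid G-v,D_v]\big|+|\E s_1(v)|\,\E|D_v|\Big)\lesssim N^{-3/4}.\]

Summing over $v$ and dividing by $\sqrt N$ gives $\E[Wf(W)]=\E f'(W)+\tO(N^{-1/4})$. The theorem follows from Lemma~\ref{lem:stein}, since $L_1/\sqrt N=W+\theta+\tO(N^{-1/2})$ by Lemma~\ref{lem:mean}.
\end{proof}

\section{Following the lead}\label{sec:days}
By \eqref{eq:color}, every neighbor $u$ of $v$ has $s_1(u)=y_v(u)$. Therefore
\begin{equation}\label{eq:margin}
h_1(v)=\sum_{u\ne v}A_{uv}y_v(u)+\frac{s_1(v)}{2}.
\end{equation}
Given $G-v$, the sum here is an integer-valued signed sum of length $N-1$ and mean $pY_v$, so Lemma~\ref{lem:signed} applies on day two as well. We will also use Hoeffding's inequality \cite{Hoe63}: if $X$ is a sum of $k$ independent mean-zero variables with values in $[-1,1]$, then
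\begin{equation}\label{eq:hoeffding}
\mb{P}[|X|>\sqrt k\log N]\le2e^{-(\log N)^2/2}\le N^{-3}.
\end{equation}

\subsection{Resampling a vertex}\label{sub:resampling}
Let $G^*$ be an independent copy of $G$, with adjacency matrix $A^*$. Let $G^v$ agree with $G^*$ on pairs containing $v$, and with $G$ on all other pairs. Then $G^v\sim\mb{G}(N,p)$, and $G^v$ is independent of the edges of $G$ at $v$. A superscript $v$ means that a quantity is computed in $G^v$, from the same initial coloring. Define
\[K=\max_{v\in V}\big|\{w:s_2(w)\ne s_2^v(w)\}\big|.\]

\begin{lemma}\label{lem:stability}
We have $\E K\lesssim N^{5/6}$.
\end{lemma}
\begin{proof}
The graphs $G$ and $G^v$ have the same $y_v$ and $P_v$. For $w\ne v$, \eqref{eq:color} therefore gives
\[|h_1(w)-h_1^v(w)|\le3+2\Big|\sum_{u\in P_v}A_{uw}(A_{uv}-A^*_{uv})\Big|,\]
where the $3$ covers the summand $u=v$ and the tie-breaking term in the margin. Given $G-v$, the terms of this sum are independent, have mean zero, and lie in $[-1,1]$. By \eqref{eq:hoeffding}, with probability at least $1-N^{-1}$ the sum has absolute value at most $|P_v|^{1/2}\log N$ for all pairs $v\ne w$.

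Every $P_v$ is contained in the single set $T=\{u:|h_0(u)|=1/2\}$. Lemma~\ref{lem:signed}(a) gives $\E|T|\lesssim N^{1/2}$, so $\mb{P}[|T|>N^{2/3}]\lesssim N^{-1/6}$. Thus, outside an event of probability $\tO(N^{-1/6})$,
\[|h_1(w)-h_1^v(w)|\le r:=3+2N^{1/3}\log N\qquad\text{for all }v\ne w.\]
When this holds, $s_2(w)\ne s_2^v(w)$ forces $w=v$ or $|h_1(w)|\le r$, and the latter condition does not involve $v$. Since $K\le N$ always, \eqref{eq:margin} and Lemma~\ref{lem:signed}(a) give
\[\E K\le\tO(N^{5/6})+1+\sum_w\mb{P}[|h_1(w)|\le r]\lesssim N^{5/6}+rN^{1/2}\lesssim N^{5/6}.\qedhere\]
\end{proof}

\subsection{The lead on day two}\label{sub:day-two}
Set
\[\lambda=\sqrt{\frac{p}{qN}},\qquad\kappa=\sqrt{\frac2\pi},\qquad F(x)=\frac{\Psi(x+\kappa)+\Psi(x-\kappa)}{2}.\]
The function $F$ is odd and increasing. For $0\le x\le1$ we have $F'(x)\ge\Phi'(x-\kappa)\ge\Phi'(1)>1/5$, and hence $F(x)\ge x/5$. The next result is a version of \cite[Theorem~3.5]{SS21}.

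\begin{theorem}\label{thm:day-two}
We have $\E|L_2-NF(\lambda L_1)|\lesssim N^{11/12}$.
\end{theorem}
\begin{proof}
Let $e_v=\E[s_2(v)\mid G-v]$. We first compute $\sum_ve_v$ and then compare it with $L_2$. By \eqref{eq:margin} and Lemma~\ref{lem:signed}(b),
\[e_v=\Psi\bigg(\frac{pY_v}{\sqrt{pq(N-1)}}\bigg)+\tO(N^{-1/2})=\Psi(\lambda Y_v)+\tO(N^{-1/2}),\]
where the second step uses $|Y_v|\le N$. By \eqref{eq:lead} and Lemma~\ref{lem:pivotal},
\[\E|Y_v-L_1-2qN\rho s_0(v)|\lesssim N^{1/4}.\]
Since $2qN\rho\lambda=\kappa$ and $\Psi$ is Lipschitz, we obtain $\E|e_v-\Psi(\lambda L_1+\kappa s_0(v))|\lesssim N^{-1/4}$. Each initial color has $N/2+\tO(1)$ vertices, so
\begin{equation}\label{eq:conditional-means}
\E\Big|\sum_ve_v-NF(\lambda L_1)\Big|\lesssim N^{3/4}.
\end{equation}

It remains to bound $S=\sum_w(s_2(w)-e_w)$. This is a function of $G$; let $S^v$ be its value at $G^v$. For any $v$ and $w$, the edges at $w$ in $G$ and in $G^v$ are independent of $(G-w,G^*-w)$, and this pair determines $G-w$ and $G^v-w$. Hence
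\[e_w-e_w^v=\E[s_2(w)-s_2^v(w)\mid G-w,G^*-w].\]
By Jensen's inequality,
\[\E|S-S^v|\le2\sum_w\E|s_2(w)-s_2^v(w)|\le4\E K.\]
Now $S^v$ is determined by $(G-v,G^*)$, and given this pair $s_2(v)-e_v$ has mean zero. Therefore
\[\E S^2=\sum_v\E[(s_2(v)-e_v)(S-S^v)]\le8N\,\E K\lesssim N^{11/6}\]
by Lemma~\ref{lem:stability}. Thus $\E|S|\lesssim N^{11/12}$, which together with \eqref{eq:conditional-means} proves the theorem.
\end{proof}

\subsection{Unanimity on day three}\label{sub:day-three}
A second use of Lemma~\ref{lem:stability} shows that all margins on day two are close to $pL_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $h_2(v)-pL_2=\sum_{w\ne v}(A_{vw}-p)s_2(w)+(1/2-p)s_2(v)$. Replacing $s_2$ by $s_2^v$ in the sum gives
\[|h_2(v)-pL_2|\le\Big|\sum_{w\ne v}(A_{vw}-p)s_2^v(w)\Big|+2K+1.\]
The coloring $s_2^v$ is independent of $(A_{vw})_{w\ne v}$. By \eqref{eq:hoeffding}, with probability at least $1-N^{-2}$ the first term on the right is at most $\sqrt N\log N$ for every $v$, and it never exceeds $N$. Lemma~\ref{lem:stability} and Theorem~\ref{thm:day-two} now give
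\[\E\max_v|h_2(v)-pNF(\lambda L_1)|\lesssim N^{11/12}.\]
By Markov's inequality and Theorem~\ref{thm:day-one} respectively, each of the events
\[\max_v|h_2(v)-pNF(\lambda L_1)|<\tfrac15p^{3/2}N^{23/24}\qquad\text{and}\qquad|L_1|\ge N^{11/24}\]
fails with probability $\tO(N^{-1/24})$. Suppose that both hold. Then $L_1\ne0$ and
\[pN|F(\lambda L_1)|\ge pNF\big(p^{1/2}N^{-1/24}\big)\ge\tfrac15p^{3/2}N^{23/24}.\]
So every $h_2(v)$ has the sign of $F(\lambda L_1)$, which is the sign of $L_1$. In other words, the color ahead on day one wins by day three. Finally, by Theorem~\ref{thm:day-one},
\[\mb{P}[\text{red wins by day three}]=\mb{P}[L_1>0]+\tO(N^{-1/24})=\Phi(\theta)+\tO(N^{-1/24}).\qedhere\]
\end{proof}

\appendix
\section{Estimates for signed sums}\label{app:signed}
\begin{proof}[Proof of Lemma~\ref{lem:signed}]
Let $\sigma^2=pqm$, so that $1/\sigma\lesssim N^{-1/2}$. For $|t|\le\pi$, the characteristic function of $\pm(\xi_i-p)$ has modulus $(1-4pq\sin^2(t/2))^{1/2}\le e^{-pqt^2/5}$, and by Taylor's theorem it equals $e^{-pqt^2/2}+O(pq|t|^3)$. Replacing the $m$ factors one at a time gives
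\[\E e^{it(X-\mu)}=e^{-\sigma^2t^2/2}+O\big(\sigma^2|t|^3e^{-\sigma^2t^2/5}\big).\]
The integral of the error term is $O(\sigma^{-2})$, and so is $\int_{|t|>\pi}e^{-\sigma^2t^2/2}\,dt$. Fourier inversion therefore yields, for all $k\in b+\mb{Z}$,
\[\mb{P}[X=k]=\frac{1}{\sqrt{2\pi}\sigma}\exp\bigg(-\frac{(k-\mu)^2}{2\sigma^2}\bigg)+O(\sigma^{-2}).\]
This is always $\tO(N^{-1/2})$, which proves (a). Under the hypotheses of (c) the main term is $\rho(1+\tO(N^{-1}))$, which proves (c).

The Berry--Esseen theorem \cite[Section~XVI.5]{Fel71} gives
\[\sup_x\big|\mb{P}[X\le x]-\Phi((x-\mu)/\sigma)\big|=O\Big(\sigma^{-3}\sum_i\E|\xi_i-p|^3\Big)=O(\sigma^{-1}).\]
Since $\E\sgn X=1-2\mb{P}[X\le0]+O(\mb{P}[X=0])$, this and (a) prove (b).
\end{proof}

\end{document}
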